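\documentclass[a4paper]{amsart}
\usepackage[a4paper,margin=2.5cm,includefoot]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\chr}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\title[A Short Proof of the Convergence Rate of 1D Quantum Walks]
{A Short Proof of the Optimal Rate of Convergence\\ for 1D Quantum Walks}
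\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Hinrichs and Mittenb\"uhler showed that the rescaled position of a
translation-invariant quantum walk on $\Z$ is within $O(n^{-1/3})$ of its limit
law in the L\'evy metric after $n$ steps, and that for shift-coin walks the
supremum distance has exactly this order. We give a short proof of both results.
It uses one smoothing inequality and van der Corput's lemma, and needs no
asymptotic expansion of the transition probabilities.
\end{abstract}

\maketitle

\section{Introduction}

A quantum walk on the line \cite{ABNVW} travels a distance proportional to the
number $n$ of steps, and its position divided by $n$ has a limit law. Konno
\cite{Konno02,Konno05} proved this for walks with a two-dimensional coin, and
Fourier methods extend it to large classes of translation-invariant dynamics
\cite{GJS,AVWW}.

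Quantitative versions came later. Sunada and Tate \cite{ST} found the
asymptotics of the individual transition probabilities, and exponential tail
bounds were obtained in \cite{CJWW}. The counterpart of the Berry--Esseen
theorem \cite{Berry,Esseen} is due to Hinrichs and Mittenb\"uhler \cite{HM}.
If $F_n$ and $F_\infty$ denote the distribution functions of the rescaled
position and of its limit, their main result for shift-coin walks reads
\[
  \sup_{x\in\R}|F_n(x)-F_\infty(x)|\asymp n^{-\frac13}.
\]
They also obtain an upper bound of this order in the L\'evy metric for general
lattice dynamics. Their proof of the supremum estimate treats the interior of the
propagation region and its two wavefronts separately. At the wavefronts, it
extends the Airy asymptotics of \cite{ST} to a region of width proportional to
$n$, identifies the non-oscillating part with Konno's density, and controls the
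rest by estimates on exponential sums.

\smallskip
In this article, we prove both theorems in the same generality without any of
these steps. For the upper bounds, we write the characteristic function
$\wh F_n$, up to a small error, in terms of a \emph{central} difference quotient
of the dispersion relation. For shift-coin walks this quotient approximates the
group velocity to second order, and van der Corput's lemma gains a further factor
$|\lambda|^{-1/2}$. The result is
\begin{equation}\label{eq:intro}
  |\wh F_n(\lambda)-\wh F_\infty(\lambda)|
  \lesssim \frac{|\lambda|}{n}+\frac{|\lambda|^{5/2}}{n^2}.
\end{equation}
Smoothing at the scale $n^{-2/3}$ then gives the upper bound for all $x$ at once.
For the lower bound, we count lattice sites. The limit law gives mass at least of
order $\sqrt\delta$ to the $\delta$-neighborhood of a wavefront, whereas the
walker occupies each site with probability $O(n^{-2/3})$. When $\delta$ is a
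small multiple of $n^{-2/3}$, there are too few sites to supply this mass.

The tools are known. Our smoothing lemma is a variant of the inequalities of
Esseen, Fainleib and Zolotarev \cite{Esseen,Fainleib,Zolotarev}, see the survey
\cite{Bobkov}. The comparison with a difference quotient appears in one-sided
form in \cite[Lemma~3.5]{HM}, and centering it is the midpoint convention familiar
from the Weyl calculus. The bound on the occupation of a single site goes back to
\cite{ST}. We include its derivation from van der Corput's lemma, which is that of
Maeda, Sasaki, Segawa, Suzuki and Suzuki \cite[\S\,2]{MSSSS}, who follow
\cite{SK}. Our contribution is the estimate \eqref{eq:intro} and the counting
argument, which together replace Section~4 and both appendices of \cite{HM}.
Beyond standard Fourier analysis and spectral theory, the only result we quote
without proof is van der Corput's lemma.

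\subsubsection*{Structure of the Article}
Section~\ref{sec:model} fixes the notation and states
Theorems~\ref{thm:levy} and~\ref{thm:sup}. Section~\ref{sec:esseen} contains the
two lemmas common to both proofs and deduces Theorem~\ref{thm:levy}.
Shift-coin walks and Theorem~\ref{thm:sup} are treated in Section~\ref{sec:coin}.

\section{Model and Results}\label{sec:model}

We work in the setting of \cite{HM}, which we recall first. We then state the
general result, followed by the one for shift-coin walks.

\subsection{Lattice Dynamics}
Let $\cK$ be a Hilbert space, let $\cH=\ell^2(\Z;\cK)$, and let
$(X\psi)_x=x\psi_x$ be the position operator. We identify $\cH$ with
$L^2(\T;\cK)$, $\T=\R/2\pi\Z$, through the Fourier transform
$\psi\mapsto(2\pi)^{-1/2}\sum_x\psi_xe^{ixp}$. Then $e^{isX}$ acts as the
translation $f\mapsto f(\cdot+s)$.

One time step is given by a translation-invariant unitary $W$, that is, by
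multiplication with a $2\pi$-periodic family of unitaries $\wh W(p)$ on $\cK$.
We assume that
\begin{equation}\label{eq:bands}
  \wh W(p)=\sum_{k\in\cI}e^{i\omega_k(p)}\Pi_k(p),\qquad p\in\R,
\end{equation}
where $\cI$ is at most countable, the $\omega_k$ are real and differentiable, and
the $\Pi_k(p)$ are mutually orthogonal projections that sum to the identity. The
rescaled position after $n\ge1$ steps and the velocity operator are
\[
  X_n\coloneqq\frac1n W^{-n}XW^n,\qquad
  (Vf)(p)\coloneqq\sum_{k\in\cI}\omega_k'(p)\Pi_k(p)f(p),\quad p\in[0,2\pi).
\]
In a state given by a density matrix $\rho$, a selfadjoint operator $A$ has the
cumulative distribution function (CDF) and the characteristic function
\[
  F_A^\rho(x)\coloneqq\tr\big(\rho\chr_{(-\infty,x]}(A)\big),\qquad
  \wh F_A^\rho(\lambda)\coloneqq\tr\big(\rho e^{i\lambda A}\big).
\]
Unless stated otherwise, the constants implicit in $\lesssim$ and $\gtrsim$ depend
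only on $W$ and $\rho$.

\subsection{The General Bound in the L\'evy Metric}
The L\'evy distance of two CDFs is
\[
  L(F,G)\coloneqq\inf\{\eps>0:\ F(x-\eps)-\eps\le G(x)\le F(x+\eps)+\eps
  \text{ for all }x\in\R\}.
\]
It is symmetric in $F$ and $G$.

\begin{thm}[{\cite[Thm.~2.1]{HM}}]\label{thm:levy}
Suppose that in \eqref{eq:bands} each $\omega_k$ is $C^2$ and each $\Pi_k$ is
$C^1$, with
\[
  K\coloneqq\sum_{k\in\cI}\sup_p\|\Pi_k'(p)\|<\infty
  \qquad\text{and}\qquad \sup_{k,p}|\omega_k''(p)|<\infty.
\]
If $\rho$ is a density matrix with $\tr(|X|\rho)<\infty$, then
$L(F^\rho_{X_n},F^\rho_V)\lesssim n^{-1/3}$ for all $n\ge1$.
\end{thm}
The proof is at the end of Section~\ref{sec:esseen}.

\subsection{The Sharp Bound in the Kolmogorov Metric}
A \emph{shift-coin walk} has $\cK=\C^2$ and
\[
  \wh W(p)=\begin{pmatrix}e^{ip}&0\\0&e^{-ip}\end{pmatrix}C
\]
for a unitary matrix $C$, the coin. Thus a step applies $C$ at every site and then
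moves the two components in opposite directions. We write $\delta_x\phi$ for the
sequence that equals $\phi\in\C^2$ at the site $x$ and vanishes elsewhere.

\begin{thm}[{\cite[Thm.~2.2]{HM}}]\label{thm:sup}
Let $W$ be a shift-coin walk whose coin has no zero entry, and let
\[
  \rho=\sum_{j=1}^N|\delta_{x_j}\phi_j\rangle\langle\delta_{x_j}\phi_j|,
  \qquad x_j\in\Z,\quad\phi_j\in\C^2,\quad\sum_{j=1}^N\|\phi_j\|^2=1.
\]
Then there are $C_1,C_2>0$ such that, for all $n\ge1$,
\[
  C_1n^{-\frac13}\le\big\|F^\rho_{X_n}-F^\rho_V\big\|_\infty\le C_2n^{-\frac13}.
\]
\end{thm}
The proof occupies Section~\ref{sec:coin}.

\begin{rem}\label{rem:levy}
In the setting of Theorem~\ref{thm:sup}, the same estimates give
\[
  n^{-\frac23}\lesssim L(F^\rho_{X_n},F^\rho_V)\lesssim n^{-\frac12},
\]
see Remark~\ref{rem:levyproof}. This improves the bounds $n^{-2/3-\eps}$ and
$n^{-1/3}$ of \cite[Rem.~2.4]{HM}.
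\end{rem}

\section{Esseen Type Estimates}\label{sec:esseen}

We first pass from characteristic functions to CDFs, for both metrics at the same
time. We then compute the characteristic function of $X_n$ up to a small error.

\subsection{A Smoothing Inequality}
For a CDF $F$, we write $\wh F(\lambda)=\int e^{i\lambda x}\dd F(x)$.

\begin{lem}\label{lem:smooth}
Let $F,G$ be CDFs such that
$|\wh F(\lambda)-\wh G(\lambda)|\le\sum_jA_j|\lambda|^{\beta_j}$ on $\R$, where
the sum is finite and $A_j,\beta_j>0$. Then, for every $\eps>0$,
\begin{equation}\label{eq:smoothL}
  L(F,G)\lesssim\eps+\sum_jA_j\eps^{-\beta_j}.
\end{equation}
If also $|\wh G(\lambda)|\le B|\lambda|^{-1/2}$ for $\lambda\ne0$, then
\begin{equation}\label{eq:smoothK}
  \|F-G\|_\infty\lesssim B\eps^{\frac12}+\sum_jA_j\eps^{-\beta_j}.
\end{equation}
The implicit constants depend only on the exponents $\beta_j$.
\end{lem}

\begin{proof}
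Fix a smooth probability density $\kappa$ supported in $[-1,1]$. Its
characteristic function $\wh\kappa$ decays faster than any power. The CDF
$F_\eps(x)\coloneqq\int F(x-\eps y)\kappa(y)\dd y$ has the characteristic function
$\wh F(\lambda)\wh\kappa(\eps\lambda)$, and we define $G_\eps$ in the same way.
Fourier inversion and the substitution $t=\eps\lambda$ give
\[
  \Delta\coloneqq\|F_\eps-G_\eps\|_\infty
  \le\frac1{2\pi}\int_\R\frac{|\wh F(\lambda)-\wh G(\lambda)|}{|\lambda|}
     |\wh\kappa(\eps\lambda)|\dd\lambda
  \lesssim\sum_jA_j\eps^{-\beta_j}.
\]
By monotonicity, $F_\eps(x-\eps)\le F(x)\le F_\eps(x+\eps)$, and likewise for $G$.
Therefore both $F(x)$ and $G(x)$ lie in the interval
\[
  \big[G_\eps(x-\eps)-\Delta,\ G_\eps(x+\eps)+\Delta\big]
  \subset\big[G(x-2\eps)-\Delta,\ G(x+2\eps)+\Delta\big].
\]
The larger interval shows that $L(F,G)\le2\eps+\Delta$, which is
\eqref{eq:smoothL}. The smaller one has length at most
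$2\Delta+2\eps\|G_\eps'\|_\infty$. This gives \eqref{eq:smoothK}, since
\[
  \|G_\eps'\|_\infty
  \le\frac1{2\pi}\int_\R|\wh G(\lambda)\wh\kappa(\eps\lambda)|\dd\lambda
  \lesssim B\eps^{-\frac12}.\qedhere
\]
\end{proof}

\subsection{The Characteristic Function of the Position}
For $n\ge1$ and $\lambda\ne0$, put $s\coloneqq\lambda/(2n)$ and let $U$ be
multiplication by
\begin{equation}\label{eq:U}
  U(p)\coloneqq\sum_{k\in\cI}
  \exp\Big(i\lambda\,\frac{\omega_k(p+s)-\omega_k(p-s)}{2s}\Big)\Pi_k(p),
  \qquad p\in[0,2\pi).
\end{equation}
This is $e^{i\lambda V}$ with each derivative $\omega_k'$ replaced by a central
difference quotient.

\begin{lem}\label{lem:char}
Let $W$ be as in Theorem~\ref{thm:levy}. For every density matrix $\rho$,
\[
  \big|\wh F^\rho_{X_n}(\lambda)-\tr(\rho U)\big|\le2K|s|+2m(s),
  \qquad\text{where}\quad m(s)^2\coloneqq\tr\big(\rho\,|e^{isX}-1|^2\big).
\]
\end{lem}

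\begin{proof}
Let $E\coloneqq e^{isX}$. Since $E$ translates by $s$ in Fourier space,
\[
  e^{i\lambda X_n}=W^{-n}E^2W^n=EME,
  \qquad M\coloneqq(E^{-1}W^{-n}E)(EW^nE^{-1}),
\]
and $M$ is multiplication by the unitary $\wh W(p-s)^{-n}\,\wh W(p+s)^n$.
Write $EME-M=(E-1)ME+M(E-1)$. By the Cauchy--Schwarz inequality for the form
$(A,B)\mapsto\tr(\rho A^*B)$, each of these two terms has expectation at most
$m(s)$ in modulus.

It remains to show that $\|M-U\|\le2K|s|$. In the two factors
\[
  \wh W(p\pm s)^{\pm n}=\sum_{k\in\cI}e^{\pm in\omega_k(p\pm s)}\Pi_k(p\pm s),
\]
replace $\Pi_k(p\pm s)$ by $\Pi_k(p)$. Each factor stays unitary and changes by at
most $K|s|$ in norm. The product of the new factors is $U(p)$, because the
$\Pi_k(p)$ are mutually orthogonal and $n=\lambda/(2s)$.
\end{proof}

This is enough for the general theorem.

\begin{proof}[Proof of Theorem~\ref{thm:levy}]
From $|e^{it}-1|^2\le2|t|$, we get $m(s)^2\le2|s|\tr(|X|\rho)$. By Taylor's
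theorem, the quotients in \eqref{eq:U} differ from $\omega_k'(p)$ by at most
$|s|\sup_{k,p}|\omega_k''(p)|$, so $\|U-e^{i\lambda V}\|\lesssim|\lambda s|$.
Lemma~\ref{lem:char} thus yields
\[
  \big|\wh F^\rho_{X_n}(\lambda)-\wh F^\rho_V(\lambda)\big|
  \lesssim\frac{|\lambda|^{1/2}}{n^{1/2}}+\frac{|\lambda|}{n}+\frac{\lambda^2}{n}.
\]
By \eqref{eq:smoothL},
\[
  L(F^\rho_{X_n},F^\rho_V)
  \lesssim\eps+\frac1{(n\eps)^{1/2}}+\frac1{n\eps}+\frac1{n\eps^2},
\]
and we take $\eps=n^{-1/3}$.
\end{proof}

\begin{rem}
In \cite[Lemma~3.4]{HM}, the term corresponding to $m(s)$ is stated to be linear
in $s$ under the first moment assumption. The proof there drops a unitary factor
inside the modulus of a trace, which is not permitted in general. As we have just
seen, the weaker bound $m(s)\lesssim|s|^{1/2}$ gives the same rate.
\end{rem}

\section{Two-Sided Bounds for Shift-Coin Walks}\label{sec:coin}

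Throughout this section, $W$ and $\rho$ are as in Theorem~\ref{thm:sup}. We
diagonalize $W$, bound two oscillatory integrals, and then prove the two halves
of the theorem. We write $\|g\|_{C^1}=\|g\|_\infty+\|g'\|_\infty$.

\subsection{The Limit Distribution}
The coin has the form
\[
  C=e^{i\theta}\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix},
  \qquad\theta\in\R,\quad|a|^2+|b|^2=1,\quad0<|a|<1.
\]
Put $q\coloneqq p+\arg a$. The matrix $e^{-i\theta}\wh W(p)$ has determinant $1$
and trace $2|a|\cos q$, so the eigenvalues of $\wh W(p)$ are
$e^{i(\theta\pm\omega(p))}$ with
\[
  \omega(p)\coloneqq\arccos(|a|\cos q)\in(0,\pi).
\]
They never coincide. Hence $\omega$ and the eigenprojections $\Pi_\pm$ are smooth
and periodic, and Lemma~\ref{lem:char} applies. The group velocity
$v\coloneqq\omega'$ satisfies
\begin{equation}\label{eq:v}
  v(p)=\frac{|a|\sin q}{(1-|a|^2\cos^2q)^{1/2}},\qquad
  v'(p)=\frac{|a||b|^2\cos q}{(1-|a|^2\cos^2q)^{3/2}}.
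\end{equation}
In particular, $v'$ has two zeros per period, and both are simple.

The Fourier transform of $\delta_x\phi$ is $(2\pi)^{-1/2}e^{ixp}\phi$. So if $A$
is multiplication by $\sum_\pm f_\pm(p)\Pi_\pm(p)$ with bounded measurable
$f_\pm$, then
\begin{equation}\label{eq:trace}
  \tr(\rho A)=\sum_\pm\int_\T f_\pm g_\pm\dd p,\qquad
  g_\pm(p)\coloneqq\frac1{2\pi}\sum_{j=1}^N\|\Pi_\pm(p)\phi_j\|^2.
\end{equation}
The weights $g_\pm$ are smooth and nonnegative, with $g_++g_-=1/(2\pi)$. Functions
of $V$ have this form, so \eqref{eq:trace} describes the limit distribution. It
has no atoms, because $v$ takes each value at most twice per period.

\subsection{Oscillatory Integrals}
We recall van der Corput's lemma.

\begin{prop}[{\cite[Ch.~VIII, \S\,1.2, Prop.~2 and its corollary]{Stein}}]
\label{prop:vdc}
Let $\varphi$ be smooth and real on a compact interval $I$, with
$|\varphi^{(\ell)}|\ge c>0$ on $I$ for some $\ell\ge1$. If $\ell=1$, assume also
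that $\varphi'$ is monotone. Then, for real $t\ne0$ and $g\in C^1(I)$,
\[
  \Big|\int_Ie^{it\varphi}g\dd p\Big|
  \le c_\ell\,(c|t|)^{-\frac1\ell}\Big(\|g\|_\infty+\int_I|g'|\dd p\Big),
\]
where $c_\ell$ depends only on $\ell$.
\end{prop}

\begin{lem}\label{lem:osc}
Uniformly in $g\in C^1(\T)$, $\lambda\in\R\setminus\{0\}$, $n\ge1$ and $y\in\Z$,
\begin{align}
  \Big|\int_\T e^{i\lambda v(p)}g(p)\dd p\Big|
  &\lesssim|\lambda|^{-\frac12}\|g\|_{C^1},\label{eq:half}\\
  \Big|\int_\T e^{\pm in\omega(p)+iyp}g(p)\dd p\Big|
  &\lesssim n^{-\frac13}\|g\|_{C^1}.\label{eq:third}
\end{align}
\end{lem}

\begin{proof}
Since $v'$ and $v''$ have no common zero, there are $c>0$ and a partition of
$[0,2\pi]$ into finitely many intervals, on each of which $|v'|\ge c$ or
$|v''|\ge c$. By \eqref{eq:v}, $v'$ is an increasing function of $\cos q$. After
cutting also where $q\in\pi\Z$, it is therefore monotone on each interval.

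The bound \eqref{eq:half} is trivial for $|\lambda|\le1$. For $|\lambda|>1$, apply
Proposition~\ref{prop:vdc} on each interval to $\varphi=v$, with $\ell=1$ or
$\ell=2$. For \eqref{eq:third}, apply it to $\varphi(p)=\pm\omega(p)+yp/n$, with
$\ell=2$ or $\ell=3$, noting that $\varphi''=\pm v'$ and $\varphi'''=\pm v''$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sup}}
We abbreviate $F_n\coloneqq F^\rho_{X_n}$ and $F_\infty\coloneqq F^\rho_V$, and
denote the corresponding measures by $\mu_n$ and $\mu_\infty$.

\begin{proof}[Proof of the upper bound]
By \eqref{eq:trace} and \eqref{eq:half},
\begin{equation}\label{eq:decay}
  |\wh F_\infty(\lambda)|=\Big|\sum_\pm\int_\T e^{\pm i\lambda v}g_\pm\dd p\Big|
  \lesssim|\lambda|^{-\frac12}.
\end{equation}
With $s=\lambda/(2n)$ as before, the error of the central difference quotient is
\[
  r(p)\coloneqq\frac{\omega(p+s)-\omega(p-s)}{2s}-v(p)
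  =\frac1{2s}\int_0^s\big(v(p+t)-2v(p)+v(p-t)\big)\dd t.
\]
The integrand and its derivative in $p$ are $O(t^2)$, so $\|r\|_{C^1}\lesssim s^2$.
By \eqref{eq:U} and \eqref{eq:trace},
\[
  \tr(\rho U)-\wh F_\infty(\lambda)=\sum_\pm\int_\T e^{\pm i\lambda v}h_\pm\dd p,
  \qquad h_\pm\coloneqq(e^{\pm i\lambda r}-1)g_\pm.
\]
Here $\|h_\pm\|_{C^1}\lesssim|\lambda|\,\|r\|_{C^1}\lesssim|\lambda|^3/n^2$, and
\eqref{eq:half} gains a factor $|\lambda|^{-1/2}$. Moreover,
$m(s)\le|s|\max_j|x_j|$. Lemma~\ref{lem:char} now gives
\begin{equation}\label{eq:key}
  |\wh F_n(\lambda)-\wh F_\infty(\lambda)|
  \lesssim\frac{|\lambda|}{n}+\frac{|\lambda|^{5/2}}{n^2},\qquad\lambda\in\R.
\end{equation}
Inserting \eqref{eq:decay} and \eqref{eq:key} into \eqref{eq:smoothK}, we obtain
\[
  \|F_n-F_\infty\|_\infty
  \lesssim\eps^{\frac12}+\frac1{n\eps}+\frac1{n^2\eps^{5/2}}.
\]
For $\eps=n^{-2/3}$, all three terms equal $n^{-1/3}$.
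\end{proof}

\begin{proof}[Proof of the lower bound]
Let $p_0$ be a zero of $v'$. Since $g_++g_->0$, we can choose a sign $\tau$ with
$g_\tau(p_0)>0$. For $0<\delta\le1$, consider the interval
\[
  J_\delta\coloneqq\big(\tau v(p_0)-\delta,\ \tau v(p_0)+\delta\big].
\]
We have $|v(p)-v(p_0)|\lesssim|p-p_0|^2$. Hence, for a small fixed $c>0$, all $p$
with $|p-p_0|\le c\sqrt\delta$ satisfy $\tau v(p)\in J_\delta$ and
$g_\tau(p)\ge g_\tau(p_0)/2$. By \eqref{eq:trace}, there is $\gamma_1>0$ with
\begin{equation}\label{eq:large}
  \mu_\infty(J_\delta)\ge\gamma_1\sqrt\delta.
\end{equation}
On the other hand, \eqref{eq:third}, applied to each component, shows that the
amplitudes
\[
  (W^n\delta_{x_j}\phi_j)_y=\frac{e^{in\theta}}{2\pi}\sum_\pm\int_\T
  e^{\pm in\omega(p)+i(x_j-y)p}\,\Pi_\pm(p)\phi_j\dd p
\]
are $O(n^{-1/3})$, uniformly in $y\in\Z$. The measure $\mu_n$ is concentrated on
$\frac1n\Z$ and gives the point $y/n$ the mass
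$\sum_j\|(W^n\delta_{x_j}\phi_j)_y\|^2$. As $J_\delta$ contains at most
$2n\delta+1$ such points, there is $\gamma_2>0$ with
\begin{equation}\label{eq:small}
  \mu_n(J_\delta)\le\gamma_2(2n\delta+1)\,n^{-\frac23}.
\end{equation}
Take $\delta=\eta^2n^{-2/3}$ with $\eta\coloneqq\min\{1,\gamma_1/(4\gamma_2)\}$.
Then
\[
  2\|F_n-F_\infty\|_\infty\ge\mu_\infty(J_\delta)-\mu_n(J_\delta)
  \ge\tfrac12\gamma_1\eta\,n^{-\frac13}-\gamma_2\,n^{-\frac23},
\]
which proves the claim for large $n$. For each of the finitely many remaining $n$,
the distance is positive, because $\mu_n$ has atoms and $\mu_\infty$ has none. It
suffices to decrease $C_1$ accordingly.
\end{proof}

\begin{rem}[Proof of Remark~\ref{rem:levy}]\label{rem:levyproof}
For the upper bound, insert \eqref{eq:key} into \eqref{eq:smoothL} and take
$\eps=n^{-1/2}$. For the lower bound, note that $L(F_n,F_\infty)<\delta\le\frac12$
implies $\mu_\infty(J_\delta)\le\mu_n(J_{2\delta})+2\delta$. If $\delta$ is a
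sufficiently small fixed multiple of $n^{-2/3}$ and $n$ is large, this contradicts
\eqref{eq:large} and \eqref{eq:small}. Small $n$ are again covered by
$F_n\ne F_\infty$.\qed
\end{rem}

\end{document}
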